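# A direct maximum principle proof of the Barles–Roquejoffre Liouville theorem, with short proofs of their convergence theorems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Barles and Roquejoffre proved that, under a condition of strict convexity type, an entire solution of $v_t+F(x,Dv)=0$ at bounded distance from a stationary subsolution is independent of time. We prove this at full strength by examining the maximum of one function, using only the definition of viscosity solution. The argument also gives a sharp quantitative statement. We then give short proofs of their other main results, on large time convergence and on the ergodic problem.

## 1. Results and earlier work

Solutions, subsolutions and supersolutions are continuous and are understood in the viscosity sense.

The paper [BR] announces three main results: solvability of the ergodic problem, large time convergence, and a Liouville theorem. We prove all three. Our principal simplification concerns the Liouville theorem, whose proof in [BR] is a sketch resting on the appendix of [BS].

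### 1.1. The Liouville theorem

Let $v$ be a uniformly continuous solution of
$$v_t+F(x,Dv)=0\quad\text{in }\mathbb R^n\times\mathbb R. \tag{1}$$
The hypotheses of [BR] are as follows.

* **(H1)** There is a uniformly continuous subsolution $\phi$ of $F(x,D\phi)=0$ such that $v-\phi$ is bounded.
* **(H2)** $F$ is bounded and uniformly continuous on $\mathbb R^n\times B(0,R)$ for every $R$.
* **(H3)** $|F(x,p)-F(y,p)|\le m\big(|x-y|(1+|p|)\big)$, where $m$ is continuous and $m(0)=0$.
* **(H4)$_\eta$** There is $c=c(\eta)>0$ such that, whenever $F(x,q)\le0$ and $|F(x,p+q)|\ge\eta$,
$$\nu F(x,\nu^{-1}p+q)\ge F(x,p+q)+c(1-\nu)\qquad\text{for all }\nu\in(0,1].$$

Neither convexity nor coercivity is assumed.

**Theorem 1.** *Assume (H1)–(H3), and (H4)$_\eta$ for some $\eta>0$. Then*
$$|v(x,t)-v(x,s)|\le\eta|t-s|\qquad\text{for all }x,s,t.$$
*In particular, if (H4)$_\eta$ holds for every $\eta>0$, then $v$ is independent of $t$ and solves $F(x,Dv)=0$. If $v$ is Lipschitz, (H3) can be omitted.*

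The "in particular" statement is [BR, Theorem 5.1]. Hypothesis (H4) is printed there with "there exist $\eta>0$", but it is used for every $\eta>0$, and this is necessary. Indeed, take
$$n=1,\qquad F(p)=\max\{-1,\min\{p,1\}\},\qquad \phi=0,\qquad v=\sin(x-t).$$
Then (H4)$_\eta$ holds vacuously for all $\eta>1$, while $\sup|v_t|=1$. This example also shows that the constant in Theorem 1 is sharp.

### 1.2. The other results

In this subsection $H$ satisfies (H2) and is coercive: $H(x,p)\to+\infty$ as $|p|\to\infty$, uniformly in $x$. As in [BR], $u_0$ is Lipschitz, possibly unbounded, and $u$ is the Lipschitz solution of
$$u_t+H(x,Du)=0\quad\text{in }\mathbb R^n\times(0,\infty) \tag{2}$$
with $u(\cdot,0)=u_0$. Let $\lambda_{\min}$ be the infimum of the $\lambda$ for which
$$H(x,Dw)=\lambda\quad\text{in }\mathbb R^n \tag{$E_\lambda$}$$
has a subsolution.

**Theorem 2** ([BR, Theorems 4.2 and 4.1]). *Let $H$ be convex in $p$.*

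*(a) Suppose that $\phi$ solves $(E_\lambda)$ with $\lambda>\lambda_{\min}$, and that $u_0-\phi\to0$ at infinity. Then $u(\cdot,t)+\lambda t\to\phi$ locally uniformly as $t\to\infty$.*

*(b) Suppose that $u_0$ is bounded below and that*
$$H(x,p)\ge H(x,0),\qquad \max_xH(x,0)=0,\qquad \limsup_{|x|\to\infty}H(x,0)<0.$$
*Then $\lambda_{\min}=0$, and $u(\cdot,t)$ converges locally uniformly to a solution of $(E_0)$.*

**Theorem 3** ([BR, Theorem 2.1]). *The number $\lambda_{\min}$ is finite, and $(E_\lambda)$ has a Lipschitz solution if and only if $\lambda\ge\lambda_{\min}$.*

Thus $\lambda_{\min}$ is the same constant as in [BR].

**Corollary 4** ([BR, Corollary 5.1]). *Suppose that $\phi$ solves $(E_\lambda)$, that $u_0-\phi$ is bounded, and that $H-\lambda$ satisfies (H4)$_\eta$ for every $\eta>0$. Then every locally uniform limit of $u(\cdot,t_j)+\lambda t_j$, with $t_j\to\infty$, solves $(E_\lambda)$.*

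### 1.3. Earlier proofs, and what is new

**The Liouville theorem.** The proof in [BR] follows Barles and Souganidis [BS]. It introduces two functions of $t$, the extrema over $x$ and $s\ge t$ of the quotients
$$\frac{v(x,s)-\phi(x)\pm2\eta(s-t)}{v(x,t)-\phi(x)}.$$
Each is shown to satisfy a variational inequality in the viscosity sense. A comparison theorem for these inequalities finishes the proof.

The simplest version of this method that I know is due to Barles, Ishii and Mitake [BIM]. They replace the quotient by a linear combination and take its supremum over $s$. By tripling the space variable, they prove that the resulting function satisfies a variational inequality. A compactness argument and a second maximum principle then control that function. The opposite time direction uses a second auxiliary function. Their setting is periodic and coercive, and their proof uses bounded gradients, so it does not cover Theorem 1 as it stands.

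In related work, Barles and Chasseigne [BC] bound $u_t$ from below by doubling the time variable after an exponential change of unknown. Their estimate is one-sided, does not involve a subsolution $\phi$, and requires conditions on derivatives of the Hamiltonian.

Our proof borrows the linear combination and the tripling of variables from [BIM], and, like [BC], aims directly at a bound in time. The new points are these.

1. **There is no variational inequality.** We maximize over all variables at once, including both times, and (H4) is contradicted at the maximum point. The auxiliary functions, their regularity, and the second maximum principle or comparison theorem all disappear.
2. **Both time directions are handled together**, by the penalty $k|t-s|$.
3. **One level $\eta$ suffices.** This gives the sharp estimate of Theorem 1, for uniformly continuous solutions and noncoercive $F$.

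The complete proof is about as long as a textbook proof of the comparison principle, and does not use that principle.

**The other results.** In [BR], Theorem 2(a) is proved using minimizing curves, with details for superlinear Hamiltonians and Lagrangians. Theorem 2(b) is proved using half-relaxed limits, a gauge function, the Kruzhkov transform and a stationary comparison theorem. Ichihara and Ishii [II] obtained related results by control methods.

Barles, Ley, Nguyen and Phan [BLNP] gave PDE proofs for Hamiltonians of eikonal type that are globally Lipschitz in $p$, allowing data of arbitrary growth. The device of truncating a solution by a subsolution that increases in time is taken from their paper. For (a), I claim only that this device gives a few-line proof for the whole class considered in [BR]. For (b), we apply it to two time translates of $u$. This eliminates the half-relaxed limits and the stationary comparison argument used in both [BR] and [BLNP].

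The proof of Theorem 3 is included for completeness. It uses known ideas: Perron's method [I], maximal subsolutions [FS], and a base point sent to infinity [C].

## 2. Proof of Theorem 1

Let $M=\sup|v-\phi|$. Fix $k>\eta$ and $\mu\in(0,1)$, and put
$$W(z,s,t)=\mu v(z,s)+(1-\mu)\phi(z)-v(z,t)-k|t-s|,\qquad S=\sup W.$$
By (H1),
$$W(z,s,t)\le 2M-k|t-s|,\qquad W(z,t,t)\le(1-\mu)M. \tag{3}$$
It suffices to prove that $S\le(1-\mu)M$. Letting $\mu\to1$ and $k\to\eta$ then gives $v(z,s)-v(z,t)\le\eta|t-s|$ for all $z,s,t$.

Suppose therefore that $S>(1-\mu)M$.

*The idea is the following. Suppose that everything is smooth and $S$ is attained, necessarily with $t\ne s$. At that point $P=Dv(z,t)$, $Q=Dv(z,s)$ and $q=D\phi(z)$ satisfy*
$$P=\mu Q+(1-\mu)q,\qquad F(z,P)=\mu F(z,Q)=\pm k,\qquad F(z,q)\le0.$$
*This is exactly what (H4)$_\eta$ forbids.* We now give the rigorous argument.

**Step 1: the maximum point.** For $\varepsilon\in(0,1)$, use (H2) to choose $\delta\in(0,\varepsilon]$ such that
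$$|F(x,p)-F(x,p')|\le\varepsilon\qquad\text{if }|p|\le1/\varepsilon,\ |p-p'|\le\delta. \tag{4}$$
Write $r=(|x-z|^2+|y-z|^2)^{1/2}$ and $g(x,t)=(1+|x|^2+t^2)^{1/2}$. Define
$$\Phi(x,y,z,s,t)=\mu v(y,s)+(1-\mu)\phi(z)-v(x,t)-k|t-s|-\frac{r^2}{2\varepsilon}-\delta g(x,t).$$
Let $\omega$ be the modulus of continuity of $v$. As for any uniformly continuous function on a Euclidean space, $\omega(r)\le C(1+r)$. We have
$$\Phi\le W(z,s,t)+2\omega(r)-\frac{r^2}{2\varepsilon}-\delta g(x,t). \tag{5}$$
By (3) and (5), $\Phi$ tends to $-\infty$ at infinity. From now on, $(x,y,z,s,t)$ denotes a maximum point of $\Phi$, and $o(1)$ refers to $\varepsilon\to0$.

Evaluating $\Phi$ at fixed points with $x=y=z$ shows that $\max\Phi\ge S-o(1)$. Hence (5) gives
$$\big(S-W(z,s,t)\big)+\frac{r^2}{2\varepsilon}\le2\omega(r)+o(1).$$
Both terms on the left are nonnegative. The bound $\omega(r)\le C(1+r)$ forces $r\to0$, so the right side tends to $0$. Therefore
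$$r\to0,\qquad r^2/\varepsilon\to0,\qquad W(z,s,t)\to S. \tag{6}$$
Since $S>(1-\mu)M$, it follows from (3) that $t\ne s$ for small $\varepsilon$. So the term $k|t-s|$ is smooth near the maximum point.

**Step 2: the viscosity inequalities.** Set
$$a=k\operatorname{sgn}(t-s),\qquad P=\frac{z-x}{\varepsilon},\qquad Q=\frac{y-z}{\mu\varepsilon},\qquad q=\frac{2z-x-y}{(1-\mu)\varepsilon}.$$
Then $P=\mu Q+(1-\mu)q$. Vary in turn $(x,t)$, $(y,s)$ and $z$. Since $v$ is a supersolution, $v$ is a subsolution, and $\phi$ is a subsolution, we get respectively
$$F(x,P-\delta Dg)\ge a+\delta g_t,\qquad \mu F(y,Q)\le a,\qquad F(z,q)\le0.$$
Here $|Dg|,|g_t|\le1$, and $|P|\le r/\varepsilon\le1/\varepsilon$ for small $\varepsilon$. So (4) gives $F(x,P)\ge a-2\varepsilon$.

Both $|x-z|(1+|P|)$ and $|y-z|(1+|Q|)$ are at most $r+r^2/(\mu\varepsilon)$, which tends to $0$ by (6). Thus (H3) yields
$$F(z,P)\ge a-o(1),\qquad \mu F(z,Q)\le a+o(1). \tag{7}$$
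This is the only use of (H3). If $v$ is Lipschitz, then $|P-\delta Dg|$ and $|Q|$ are at most its Lipschitz constant, and (7) follows from (H2) instead.

**Step 3: the contradiction.** Let $f(\nu)=F\big(z,\nu Q+(1-\nu)q\big)$. Since $F(z,q)\le0$, hypothesis (H4)$_\eta$ with $p=\nu(Q-q)$ says that, for $\nu\in(0,1]$,
$$|f(\nu)|\ge\eta\quad\Longrightarrow\quad \nu f(1)\ge f(\nu)+c(1-\nu). \tag{8}$$
Choose $\sigma>0$ with $2\sigma<c(1-\mu)$ and $\sigma<k-\eta$. By (7), we can fix $\varepsilon$ so small that
$$f(\mu)\ge a-\sigma,\qquad \mu f(1)\le a+\sigma. \tag{9}$$
Then $\mu f(1)-f(\mu)<c(1-\mu)$, so (8) forces $|f(\mu)|<\eta$.

The first inequality in (9) now rules out $a=k$. Hence $a=-k$, and the second gives $\mu f(1)<-\eta$. In particular, $f(1)<-\eta<f(\mu)$, so $f(\nu)=-\eta$ for some $\nu\in(\mu,1)$. Applying (8) at this $\nu$, and using $f(1)<0$, we obtain
$$-\eta\le\nu f(1)<\mu f(1)<-\eta.$$
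This contradiction proves the theorem. ∎

## 3. Proof of Theorem 2

From here on we use the following textbook facts [B].

* Locally uniform limits of solutions are solutions, also when the Hamiltonians converge locally uniformly.
* A finite-valued supremum of equi-Lipschitz subsolutions is a subsolution.
* A Lipschitz subsolution satisfies its inequality wherever it is differentiable, hence almost everywhere.
* For coercive $H$, every subsolution of $(E_\lambda)$ is Lipschitz, with constant at most $\sup\{|p|:H(x,p)\le\lambda\text{ for some }x\}$.

The next lemma is the usual comparison principle combined with the fact that, for convex $H$, a minimum of subsolutions is a subsolution [BJ]. We include a proof.

**Lemma 5.** *Let $H$ satisfy (H2) and be convex in $p$, and let $\Omega\subset\mathbb R^n$ be open. Let $h_1,h_2,w$ be Lipschitz on $\mathbb R^n\times[0,\infty)$. Suppose that $h_1,h_2$ are subsolutions and $w$ is a supersolution of (2) in $\Omega\times(0,\infty)$. If $\min\{h_1,h_2\}\le w$ whenever $t=0$ or $x\notin\Omega$, then this inequality holds everywhere.*

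*Proof.* Almost everywhere, the space-time gradient of $h=\min\{h_1,h_2\}$ equals that of $h_1$ or that of $h_2$. So $h_t+H(x,Dh)\le0$ almost everywhere in $\Omega\times(0,\infty)$.

Let $h^\rho(x,t)$ be a mollification that averages $h$ over $B(x,\rho)\times(t,t+\rho)$. By Jensen's inequality and (H2),
$$h^\rho_t+H(x,Dh^\rho)\le o(1)\qquad\text{as }\rho\to0,$$
uniformly over the points with $t>0$ and $B(x,\rho)\subset\Omega$.

Fix $\alpha>0$. Since $h-w\le Ct$, the function
$$h^\rho-w-\alpha e^t-\rho(1+|x|^2)^{1/2}$$
attains its maximum on $\mathbb R^n\times[0,\infty)$. If the maximum point had $t>0$ and $B(x,\rho)\subset\Omega$, the supersolution inequality and (H2) would give $\alpha\le o(1)$. So for small $\rho$ it has $t=0$ or lies within distance $\rho$ of $\Omega^c$. The maximum is therefore at most $C'\rho$. Let $\rho\to0$ and then $\alpha\to0$. ∎

**Proof of (a).** Replacing $H$ by $H-\lambda$ and $u$ by $u+\lambda t$, we may assume that $\lambda=0>\lambda_{\min}$. Then $(E_{-\delta})$ has a subsolution $\chi$ for some $\delta>0$.

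Given $\varepsilon>0$, choose $C$ so that $\chi-C\le\min\{u_0,\phi\}$ on the compact set $\{|u_0-\phi|\ge\varepsilon\}$. The function $b(x,t)=\chi(x)-C+\delta t$ is a subsolution of (2). The inequalities
$$\min\{u-\varepsilon,\,b\}\le\phi,\qquad \min\{\phi-\varepsilon,\,b\}\le u$$
hold at $t=0$. By Lemma 5 with $\Omega=\mathbb R^n$, they hold for all $t$. Hence $|u-\phi|\le\varepsilon$ wherever $b>\phi$. On any given ball, $b>\phi$ for all large $t$. ∎

Taking for $u_0$ a second solution of $(E_\lambda)$ gives the uniqueness statement [BR, Theorem 4.3].

**Proof of (b).** Constants are subsolutions of $(E_0)$. If $(E_\lambda)$ has a subsolution, then $H(x,0)\le\lambda$ almost everywhere, so $\lambda\ge0$. Thus $\lambda_{\min}=0$. Lemma 5 with $h_1=h_2=\ell:=\inf u_0$ gives $u\ge\ell$.

Since $u_t\le-H(x,0)$ almost everywhere, the function $u(x,t)+tH(x,0)$ is nonincreasing in $t$ for almost every $x$, and then for every $x$ by continuity. Hence $u(\cdot,t)$ decreases to a finite limit on the nonempty compact set $K=\{x:H(x,0)=0\}$. As $u$ is Lipschitz, this convergence is uniform on $K$, and $u$ is bounded on $B\times[0,\infty)$ for every ball $B$.

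Given $\varepsilon>0$, the Lipschitz bound lets us choose $d>0$ and $T$ such that
$$|u(x,s)-u(x,s')|\le\varepsilon\qquad\text{if }\operatorname{dist}(x,K)\le d\ \text{ and }\ s,s'\ge T.$$
On $\Omega=\{x:\operatorname{dist}(x,K)>d\}$ we have $H(x,0)\le-\delta$ for some $\delta>0$. So $\ell+\delta t$ is a subsolution of (2) there. For $s,s'\ge T$, Lemma 5 gives
$$\min\{u(x,s+t)-\varepsilon,\ \ell+\delta t\}\le u(x,s'+t)\qquad\text{for all }x\text{ and }t\ge0.$$
Given a ball $B$, fix $t$ with $\ell+\delta t>\sup_{B\times[0,\infty)}u$. Then $u(x,s+t)-u(x,s'+t)\le\varepsilon$ for all $x\in B$ and all $s,s'\ge T$.

Thus $u(\cdot,t)$ is locally uniformly Cauchy as $t\to\infty$. By stability, its limit solves $(E_0)$. ∎

## 4. Proofs of Theorem 3 and Corollary 4

**Proof of Theorem 3.** We have $\inf H\le\lambda_{\min}\le\sup_xH(x,0)$, and both bounds are finite by (H2) and coercivity. By definition, there is no solution for $\lambda<\lambda_{\min}$.

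Let $\lambda>\lambda_{\min}$. For $y\in\mathbb R^n$, let $w_y$ be the supremum of all subsolutions of $(E_\lambda)$ that vanish at $y$. This family is nonempty and equi-Lipschitz, so $w_y$ is a subsolution, with a Lipschitz constant independent of $y$.

It is also a supersolution away from $y$. Otherwise, some $C^1$ function $\theta$ touches $w_y$ from below at a point $x_0\ne y$ with $H(x_0,D\theta(x_0))<\lambda$. For small $\rho$, replace $w_y$ on $B(x_0,2\rho)$ by
$$\max\{w_y,\ \theta+\rho^2-|x-x_0|^2\}.$$
The result is a subsolution that vanishes at $y$ and exceeds $w_y$ at $x_0$, which is impossible.

Now let $|y|\to\infty$. By Ascoli's theorem and stability, a subsequence of $w_y-w_y(0)$ converges to a Lipschitz solution of $(E_\lambda)$ on all of $\mathbb R^n$. These solutions vanish at $0$ and remain equi-Lipschitz as $\lambda\downarrow\lambda_{\min}$. A further limit solves $(E_{\lambda_{\min}})$. ∎

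**Proof of Corollary 4.** We argue as in [BR]. The standard comparison principle [B] states that two Lipschitz solutions of (2) differ at all times by at most the supremum distance between their initial data. So $u+\lambda t-\phi$ is bounded.

By Ascoli's theorem, a subsequence of $u(x,t_j+t)+\lambda(t_j+t)$ converges locally uniformly on $\mathbb R^n\times\mathbb R$. Its limit $v$ is a Lipschitz solution of (1) with $F=H-\lambda$, and $v-\phi$ is bounded. By the Lipschitz case of Theorem 1, $v$ is independent of $t$. Hence the given limit, which is $v(\cdot,0)$, solves $(E_\lambda)$. ∎
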